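\documentclass[english,reqno]{smfart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,smfthm}

\newtheorem{theoa}{Theorem}
\renewcommand{\thetheoa}{\Alph{theoa}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pj}{\mathrm{P}}
\newcommand{\Yo}{Y^{\circ}}

\title{Maximal families of rank two flat connections over the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter

\begin{abstract}
For all $n\geq2$ and $d\geq2n+1$ we give two explicit $(d-n-1)$--parameter families of logarithmic flat connections on the trivial rank two bundle over $\PP^n$, with polar locus of degree $d$. Their general member is not pulled back from a variety of smaller dimension. We prove that no such $SL_2(\CC)$--local system exists when $d\leq2n$, that $d-n-1$ is the largest possible number of parameters, and that our families are the only ones that reach it. The bound $d\geq 2n+1$ is extended to big irreducible local systems of any rank. The families of Girand and Komyo belong to the boundary case $d=2n+1$.
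\end{abstract}

\begin{altabstract}
Pour $n\geq2$ et $d\geq2n+1$, nous donnons deux familles explicites à $d-n-1$ paramètres de connexions logarithmiques plates sur le fibré trivial de rang deux au-dessus de $\PP^n$, de lieu polaire de degré $d$, dont le membre général ne provient pas d'une variété de dimension plus petite. Nous montrons que la borne sur le degré et le nombre de paramètres sont optimaux, et qu'aucune autre famille n'a autant de paramètres.
\end{altabstract}

\maketitle
\mainmatter

\section{Introduction}

Girand \cite{Gi1} wrote down a two--parameter family of rank two logarithmic flat connections over $\PP^2$, with poles on a conic and three of its tangents, whose general member does not come from a curve. We extend this construction to every degree and dimension in which such connections can exist. We then show that the resulting families are as large as possible, and that they are the only ones of that size.

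\subsection{Representations of hypersurface complements}\label{sec:topo}

Throughout, $D\subset\PP^n$ is a reduced hypersurface of degree $d$, with $n\geq2$. We set $U:=\PP^n-D$ and $\Gamma:=\pi_1(U)$. By Zariski's theorem, $\pi_1(\ell\cap U)\to\Gamma$ is onto for every line $\ell$ transverse to $D$. The projectivisation of a representation $\rho$ is written $\Pj\rho$.

\begin{defi}
Let $\rho:\Gamma\to SL_2(\CC)$ be irreducible.
\begin{itemize}
\item The \emph{essential dimension} $e(\rho)$ is the least dimension of a smooth variety $W$ for which there are a dense Zariski open set $U'\subset U$ and a morphism $f:U'\to W$ such that $\Pj\rho$, restricted to $U'$, is the pullback of a representation $\pi_1(W)\to PSL_2(\CC)$.
\item The \emph{number of parameters} $\delta(\rho)$ is the dimension at $[\rho]$ of the character variety $\mathrm{Hom}(\Gamma,SL_2(\CC))/\!/SL_2(\CC)$.
\end{itemize}
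\end{defi}

Thus $e(\rho)=1$ means that $\rho$ factors through a curve in the sense of \cite{Gi1}.

We also need a coarser invariant. Let $G$ be a quotient of $\Gamma$. By Kollár \cite[3.5--3.6]{Kol}, there is a dominant rational map $\mathrm{sh}:U\dashrightarrow S$ with connected general fibres and the following property. A closed irreducible subvariety of $U$, not contained in a fixed countable union of proper subvarieties, is contracted by $\mathrm{sh}$ if and only if the fundamental group of its normalisation has finite image in $G$. We put $s(G):=\dim S$ and $s(\rho):=s(\Pj\rho(\Gamma))$. One has $s(\rho)\leq e(\rho)\leq n$, and $\rho$ is called \emph{big} if $s(\rho)=n$.

An irreducible $\rho$ is Zariski dense, finite or \emph{dihedral}, that is, conjugate into the normaliser of the diagonal torus. In the last case the diagonal matrices define a connected étale double covering $\Yo\to U$, with involution $\sigma$, and we say that $\rho$ is \emph{attached} to $\Yo$. On $\Yo$ we have $\rho=\chi\oplus\chi^{-1}$ with $\sigma^*\chi=\chi^{-1}$. The covering and the nontrivial character
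\[
\psi:=\chi^2=\chi/\sigma^*\chi
\]
determine $\Pj\rho$ up to conjugacy. For the dense case we use the following result.

\begin{theo}[Corlette--Simpson \cite{CS}, Loray--Pereira--Touzet {\cite[Corollary B]{LPT}}]\label{th:CS}
A Zariski dense representation $\Gamma\to SL_2(\CC)$ projectively factors through a morphism to an orbicurve, or through a tautological representation of a polydisk Shimura orbifold. In the second case its traces are algebraic numbers.
\end{theo}

The families known so far are the following. After \cite{Gi1}, Girand used Degtyarev's list of quintic groups to classify the case $n=2$, $d=5$, and found a second two--parameter family \cite{Gi2}. Komyo \cite{Kom} generalised the first family to an $n$--parameter family over $\PP^n$ with $d=2n+1$. To our knowledge there was no sharp bound on the number of parameters, and no classification, for $d>5$.

\subsection{Main results}

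Fix $n\geq2$ and $d\geq2n+1$, and set $p:=d-n-1$. We consider two types of data.
\begin{itemize}
\item \emph{Type I.} The coordinates on $\PP^n$ are $x_0,x_1,y,z_1,\dots,z_{n-2}$. We set $m:=d-2n+1$ and choose distinct numbers $a_1,\dots,a_m$.
\item \emph{Type II.} The coordinates are $x_0,x_1,z_1,\dots,z_{n-1}$, and $y:=0$. We set $m:=d-2n$ and choose nonzero numbers $a_1,\dots,a_m$ with distinct squares.
\end{itemize}
In both cases put $B:=y^2+x_0x_1$. Let $M_1,\dots,M_p$ be the linear forms $y+a_1x_0,\dots,y+a_mx_0$, followed by the $z_i$. Let $S_j$ be the hyperplane $(a_j^2x_0+2a_jy-x_1=0)$ if $j\leq m$, and the quadric $(M_j^2=B)$ if $j>m$. Then
\begin{equation}\label{eq:D}
D:=(x_0B=0)\cup S_1\cup\dots\cup S_p
\end{equation}
has degree $d$. For a linear form $M$ write $\eta(M):=2\,\dd M-M\,\dd B/B$.

\begin{theoa}\label{TheoA}
For $\theta\in\CC^p$, consider on the trivial rank two bundle over $\PP^n$ the connection $\nabla_\theta:=\dd-\Omega_\theta$, where
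\[
\Omega_\theta:=\begin{pmatrix}\frac14\,\dd\log\frac{B}{x_0^2}&\frac{\eta(y)}{2x_0}\\[3pt]0&-\frac14\,\dd\log\frac{B}{x_0^2}\end{pmatrix}
+\sum_{j=1}^p\frac{\theta_j}{2}\,\frac{\eta(M_j)}{M_j^2-B}\begin{pmatrix}y&x_1\\x_0&-y\end{pmatrix}.
\]
\begin{enumerate}
\item[(i)] The connection $\nabla_\theta$ is flat, with logarithmic poles on the hypersurface \eqref{eq:D}. Its residues have eigenvalues $\pm1/4$ along $(B=0)$ and $\pm\theta_j/2$ along $S_j$. In type I they have eigenvalues $\pm(\theta_1+\dots+\theta_m-1)/2$ along $(x_0=0)$.
\item[(ii)] If $\theta\notin\ZZ^p$, its monodromy $\rho_\theta$ is irreducible and dihedral, and $\delta(\rho_\theta)\geq p$. The image of $\psi$ is generated by the numbers $e^{2i\pi\theta_j}$.
\item[(iii)] If $1,\theta_1,\dots,\theta_p$ are linearly independent over $\QQ$, then $s(\rho_\theta)=e(\rho_\theta)=n$.
\end{enumerate}
\end{theoa}

\begin{rema}
For $n=2$ and $d=5$, type I with $\theta=(1-\lambda_0,-\lambda_1)$ has the polar locus, exponents and projective monodromy of \cite[Theorem A]{Gi1}, and type II is the family of \cite{Gi2}. Type I with $d=2n+1$ is the family of \cite{Kom}. The idea of pushing forward a rank one connection from a double covering is Girand's, and the quadrics $z_i^2=B$ are Komyo's.
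\end{rema}

We call a pair $(D,\rho)$ \emph{standard of dimension $n_0$} if, in suitable coordinates, $D$ is the cone over a hypersurface \eqref{eq:D} of $\PP^{n_0}$ (equal to it when $n_0=n$) and $\Pj\rho$ is conjugate to the pullback of some $\Pj\rho_\theta$. The next theorem shows that both the range of degrees and the number of parameters in Theorem \ref{TheoA} are optimal.

\begin{theoa}\label{TheoB}
Let $D\subset\PP^n$ be any reduced hypersurface of degree $d$. Let $\rho:\Gamma\to SL_2(\CC)$ be irreducible with $e:=e(\rho)\geq2$. Then
\[
d\geq2e+1\qquad\text{and}\qquad\delta(\rho)\leq d-e-1 .
\]
The second inequality is an equality if and only if $(D,\rho)$ is standard of dimension $e$.
\end{theoa}

\begin{coro}
Let $D$ be a plane curve of degree $d$. An irreducible $SL_2(\CC)$--representation of $\Gamma$ that does not factor through a curve depends on at most $d-3$ parameters. The bound is reached exactly when $d\geq5$ and $D$ is either a conic with $d-2$ tangent lines, or $d-2$ concurrent lines with a conic tangent to two of them.
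\end{coro}

The hypothesis $e\geq2$ is needed, since $d$ concurrent lines give $3d-6$ parameters. We do not classify the families of smaller dimension, and Theorem \ref{TheoB} does not cover projective representations that fail to lift to $SL_2(\CC)$. For the conic and its tangents, Proposition \ref{prop:cyclic} determines exactly which $\rho_\theta$ factor through a curve.

\subsection{Isomonodromic deformations}

A transverse line cuts $D$ in $d$ points. Once ordered, they define a point of the moduli space $\mathcal M_{0,d}$, which has dimension $d-3$. Restricting a flat connection to these lines gives an isomonodromic deformation. We call it \emph{complete} if the lines dominate $\mathcal M_{0,d}$. In rank two, complete deformations are the source of algebraic Garnier solutions in \cite{Gi1,Gi2,Kom}.

\begin{theoa}\label{TheoC}
Let $G$ be an infinite quotient of $\Gamma$ with finite centre, for instance the projective image, if infinite, of an irreducible representation of any rank. Set $s:=s(G)$.
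\begin{enumerate}
\item[(i)] The sections of $D$ by lines depend on at least $2s-2$ moduli. Hence $d\geq2s+1$, and the deformation is complete if $d=2s+1$.
\item[(ii)] If $G=\Pj\rho(\Gamma)$ for an irreducible $\rho:\Gamma\to SL_2(\CC)$, and $d=2s+1\geq7$, then $(D,\rho)$ is standard of dimension $s$.
\end{enumerate}
\end{theoa}

So for $n\geq3$, Komyo's family and its type II counterpart are the only big irreducible $SL_2(\CC)$--local systems of minimal degree, up to sign characters. No rigid one occurs. Part (ii) is the analogue in higher dimension of \cite[Theorem A]{Gi2}, and it relies on the work of Bronstein--Maret \cite{BM}. The variation of line sections is studied, from another angle, in \cite{PRT}.

In Section \ref{sec:Garnier} we show that a complete dihedral deformation obtained from generic lines has at most $(d-1)/2$ parameters, so the counts of Girand and Komyo cannot be improved in that way. We also restrict $\nabla_\theta$ to special lines, which gives $N+1$ free exponents in the $N$--variable Garnier system.

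\section{Proof of Theorem \ref{TheoA}}

We work on the double covering $Y:=(w^2=B)$ of $\PP^n$, with involution $\sigma:w\mapsto-w$. The preimage of $U$ is $\Yo$.

\subsection{A fundamental solution}

Set
\[
u_\pm:=\frac{y\pm w}{x_0},\qquad F_j:=\frac{M_j-w}{M_j+w},\qquad\Phi:=\prod_{j=1}^pF_j^{\theta_j/2}.
\]
For $j\leq m$ we have $M_j^2-B=x_0(a_j^2x_0+2a_jy-x_1)$, so all the $F_j$ are units on $\Yo$. From $\dd w/w=\dd B/2B$ we get, for every linear form $M$,
\begin{equation}\label{eq:dlog}
\eta(M)=2w\,\dd(M/w),\qquad\dd\log\frac{M-w}{M+w}=\frac{w\,\eta(M)}{M^2-B}.
\end{equation}
Consider the matrices
\[
X:=\begin{pmatrix}y&x_1\\x_0&-y\end{pmatrix},\quad
P:=\Bigl(\frac{x_0}{w}\Bigr)^{1/2}\begin{pmatrix}u_+&u_-\\1&1\end{pmatrix},\quad
\Psi:=P\begin{pmatrix}\Phi&0\\0&\Phi^{-1}\end{pmatrix}.
\]
The columns of $P$ are eigenvectors of $X$ for the eigenvalues $\pm w$, and $\det P=2$. Since $u_+-u_-=2w/x_0$ and
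\[
\frac{u_+\dd u_--u_-\dd u_+}{u_+-u_-}=\frac{w}{x_0}\,\dd\Bigl(\frac yw\Bigr)=\frac{\eta(y)}{2x_0},
\]
the matrix $\dd P\,P^{-1}$ is the first term of $\Omega_\theta$. By \eqref{eq:dlog},
\begin{equation}\label{eq:Psi}
\dd\Psi\,\Psi^{-1}=\dd P\,P^{-1}+\frac Xw\,\dd\log\Phi=\Omega_\theta .
\end{equation}
So $\Omega_\theta$ is a matrix of rational one--forms on $\PP^n$, regular on $U$, and $\nabla_\theta$ is flat.

\subsection{Logarithmic poles}

It is enough to look at a general point of each component of $D$.

Along $S_j$ the matrix $X/w$ is regular with eigenvalues $\pm1$, and $F_j$ has a simple zero or pole. So \eqref{eq:Psi} gives a logarithmic pole with exponents $\pm\theta_j/2$.

Along a component of $(B=0)$ other than $(x_0=0)$, each $\eta(M)$ is logarithmic and its coefficient in $\Omega_\theta$ is regular. There $F_j=1$, so we may take $\Phi=1$ on $(w=0)$. The sum and the difference of the columns of $\Psi$ then have orders $w^{-1/2}$ and $w^{1/2}$, and the exponents are $\pm1/4$.

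Consider finally $(x_0=0)$. In type I, the cover is étale there, and $\eta(y)/x_0=-x_1\eta(y)/(y^2-B)$ is logarithmic by \eqref{eq:dlog}. On the sheet $w=y$, the functions $F_1,\dots,F_m$ have simple zeros and the other $F_j$ are units. By \eqref{eq:Psi} the residue is triangular, with first diagonal entry $(\theta_1+\dots+\theta_m-1)/2$. In type II we have, for $j\leq m$,
\[
\frac{\eta(M_j)}{M_j^2-B}=\frac{a_j\,\dd\log(x_0/x_1)}{a_j^2x_0-x_1}.
\]
The pole is again logarithmic, and the residue is triangular with diagonal $(-1/4,1/4)$. This proves (i).

\subsection{Monodromy representation}

A loop of $U$ that lifts to $\Yo$ multiplies each column of $\Psi$ by a scalar. Any other loop exchanges the columns up to scalars, because $\sigma^*u_\pm=u_\mp$ and $\sigma^*F_j=1/F_j$. Moreover $\psi$ is the monodromy of $\Phi^2=\prod F_j^{\theta_j}$. Along a meridian of a component above $S_j$, only $F_j$ has nonzero winding number, equal to $\pm1$. This gives the image of $\psi$, hence irreducibility. The traces $2\cos\pi\theta_j$ of the meridians vary independently, so $\delta(\rho_\theta)\geq p$. This proves (ii).

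For (iii), note that a unit on a smooth connected variety whose winding numbers all vanish has roots of every order, and so is constant. Suppose that a curve in $U$ has finite projective monodromy. A finite cover $Z$ of it maps to $\Yo$ with $\psi$ trivial on $\pi_1(Z)$. By the independence assumption, every $F_j$ has zero winding numbers on $Z$. So the $F_j$, and with them the $M_j/w$, are constant on $Z$. These functions determine $x_0/w$, $y/w$ and the $z_i/w$, because $m\geq2$ in type I and $m\geq 1$ in type II. They then determine $x_1/w$, since $B/w^2=1$. So $Z$ maps to a point, a contradiction. Hence $s(\rho_\theta)=n$, and so $e(\rho_\theta)=n$. \qed

\section{Double coverings}

Now $D$ is arbitrary and we fix a connected étale double covering $\Yo\to U$. It extends to a normal variety $Y:=(w^2=B)$, where $B$ is a reduced equation, of even degree $2k$, of a union of components of $D$. A component $S$ of $D$ is \emph{split} if two prime divisors $S^\pm$ of $Y$ lie above it. The link between split components, dihedral coverings and pencils is the subject of \cite{ACT,ACL}.

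\subsection{Logarithmic forms}

A regular form on a smooth variety is \emph{logarithmic} if it has logarithmic poles on a normal crossing compactification. Equivalently, it has at most a logarithmic pole along every divisor of every birational model. Such forms are closed and inject into cohomology \cite{De}.

Let $\tilde Y$ be a $\sigma$--equivariant normal crossing compactification of $\Yo$. Let $V$ be the space of logarithmic one--forms on $\Yo$ with $\sigma^*\omega=-\omega$. It contains $V_0:=H^0(\tilde Y,\Omega^1)$, because $\PP^n$ has no holomorphic one--form. Put $q:=\dim V_0$. Hodge theory \cite{De} gives, for the anti--invariant part of $H^1$,
\[
\beta:=\dim H^1(\Yo,\CC)^-=\dim V+q .
\]
The \emph{rank} of a set of forms is the dimension of its span over $\CC(Y)$. Let $\nu$ be the rank of $V$, so that $\nu\leq\beta$. A representation attached to $\Yo$ is induced from a character with $\chi\cdot\sigma^*\chi=1$. Hence these representations depend on at most $\beta$ parameters.

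The aim of this section is the following result.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item[(a)] One has $\beta+\nu\leq d-1$.
\item[(b)] If $H_1(\Yo,\ZZ)$ has torsion, then $\beta+\nu\leq d-3$.
\item[(c)] If $\beta+\nu=d-1$ and $\nu\geq2$, then $(D,\rho)$ is standard of dimension $\nu$ for every $\rho$ attached to $\Yo$.
\end{enumerate}
\end{prop}

We first relate $\nu$ to the invariants of Subsection \ref{sec:topo}.

\begin{lemm}\label{lem:e}
Let $\rho$ be attached to $\Yo$. Then $s(\rho)\leq\nu$ and $e(\rho)\leq\nu+1$. If $H_1(\Yo,\ZZ)$ is torsion free, then $e(\rho)\leq\nu$.
\end{lemm}

\begin{proof}
We begin with a descent remark. Let $T$ be a semi--abelian variety and $\alpha:Y\dashrightarrow T$ a rational map with $\alpha\circ\sigma=\alpha^{-1}$. Suppose that $\psi=\kappa\circ\alpha_*$ on a Zariski open set, for some character $\kappa$ of $\pi_1(T)$. We claim that
\begin{equation}\label{eq:descent}
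e(\rho)\leq\dim\alpha(Y).
\end{equation}
Indeed $\alpha$ is not constant since $\psi\neq1$. So it descends to a map from an open subset of $U$ to the quotient of $T-T[2]$ by inversion. The fundamental group of this smooth quotient maps to $\pi_1(T)\rtimes\ZZ/2$. The latter acts on $\PP^1$, by multiplication by $\kappa$ and by $z\mapsto1/z$. The pullback of this action to $U$ has the same double covering and the same $\psi$ as $\Pj\rho$, so it is conjugate to $\Pj\rho$. This proves \eqref{eq:descent}.

Let $a:\Yo\to A$ be the quasi--Albanese map \cite{Ii}. It identifies $\pi_1(A)$ with $H_1(\Yo,\ZZ)$ modulo torsion, and invariant one--forms with logarithmic ones. Put $\alpha:=a/(a\circ\sigma)$. The pullbacks by $\alpha$ of invariant forms make up $V$, so its image has dimension $\nu$.

Write $\chi=(\kappa\circ a_*)\chi_0$, where $\chi_0$ has finite order $N$, and $\chi_0=1$ in the torsion free case. Then $\psi=(\kappa\circ\alpha_*)\,\chi_0/\sigma^*\chi_0$. So $\psi$ has finite image on the fibres of $\alpha$, and $s(\rho)\leq\nu$. If $\chi_0=1$, \eqref{eq:descent} gives $e(\rho)\leq\nu$. In general, $\chi_0$ is the monodromy of $g^{1/N}$ for some $g\in\CC(Y)^*$, by Kummer theory. Apply \eqref{eq:descent} to $(\alpha,g/\sigma^*g):Y\dashrightarrow A\times\CC^*$.
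\end{proof}

A form of $V$ has opposite residues along $S^+$ and $S^-$. It has no residue, hence no pole, along a $\sigma$--stable prime divisor of $Y$.

Let $C\subset Y$ be the preimage of a general line, a smooth curve of genus $k-1$, and put $C^\circ:=C\cap\Yo$. The map $\pi_1(C^\circ)\to\pi_1(\Yo)$ is onto. So $H^1(\Yo)\to H^1(C^\circ)$ is injective, and it is strict for the weight filtration. It follows that $q\leq k-1$, and that \emph{$V_0$ consists exactly of the forms of $V$ with no residue above the split components}.

\subsection{Split hyperplanes}

Let $h$ be the number of split hyperplanes. Let $V_1\subset V$ be the space of forms whose poles on $Y$ lie above them. Put $r:=\dim V_1/V_0\leq h$, and let $\nu_1$ be the rank of $V_1$. The next lemma is the main point of the proof. It uses a logarithmic version of de Franchis' remark \cite{dF} that the product of two anti--invariant forms descends to $\PP^n$.

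\begin{lemm}\label{lem:hyp}
One has $r+\nu_1\leq h+1$.
\end{lemm}

\begin{proof}
Let $\omega,\omega'\in V_1$. The form $\omega\wedge\omega'$ is $\sigma$--invariant, so it descends to a logarithmic two--form on $U$. An invariant form that is regular along the ramification divisor descends to a regular form. So $\omega\wedge\omega'$ is logarithmic on the complement of those hyperplanes $H_i$ above which $\omega$ or $\omega'$ has a pole. By Brieskorn's theorem \cite{Br}, the forms $\dd\log(H_i/H_j)$ generate the cohomology ring of this complement. Since logarithmic forms inject into cohomology,
\begin{equation}\label{eq:wedge}
\omega\wedge\omega'\text{ is a $\CC$--linear combination of products of forms }\dd\log(H_i/H_j).
\end{equation}

The lemma is clear if $\nu_1\leq1$, so assume $\nu_1\geq2$. Among the equations of the split hyperplanes, choose a basis $H_0,\dots,H_t$ of their span. Let $E$ be the $\CC$--span of the forms $\dd\log(H_i/H_0)$, $1\leq i\leq t$. These forms are independent over $\CC(Y)$, and $E\otimes\CC(Y)$ contains every $\dd\log(H_i/H_j)$. Each nonzero $\omega\in V_1$ has a nonzero product with some $\omega'\in V_1$. By \eqref{eq:wedge} it lies in $E\otimes\CC(Y)$. Therefore $\nu_1\leq t$.

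We claim that the forms of $V_1$ with poles only above $H_0,\dots,H_t$ span at most two dimensions modulo $V_0$. Granting this, take residues: a subspace of dimension $r$ of $\CC^h$ meets a coordinate subspace of dimension $t+1$ in dimension at most $2$. So $r+t\leq h+1$, which proves the lemma.

Suppose that the claim fails. After renumbering, there are three such forms $\omega_0,\omega_1,\omega_2$ for which the residue of $\omega_i$ along $H_j^+$ is $\delta_{ij}$, for $0\leq i,j\leq2$. By \eqref{eq:wedge} their products lie in $\bigwedge^2E$. We distinguish three cases, according to their rank.

\textbf{Case 1: rank three.} Each $\omega_i\wedge\omega_j$ is decomposable, and so defines a plane in $E$. Two of these planes meet along a line of $E$, which over $\CC(Y)$ is spanned by one of the $\omega_i$. Hence $\omega_i=f_i\xi_i$ with $\xi_i\in E$ and $f_i\in\CC(Y)$. The products $f_if_j$, $i\neq j$, are nonzero constants. So $f_0^2$ is constant, and so is $f_0$. Then $\omega_0$ is $\sigma$--invariant, which is absurd.

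\textbf{Case 2: rank two.} Say $\omega_0\wedge\omega_1\neq0$ and $\omega_2=f\omega_0+g\omega_1$. Then $f\,\omega_0\wedge\omega_1=\omega_2\wedge\omega_1$ lies in $\bigwedge^2E$, so $f$ is constant. Likewise $g$ is constant. This contradicts the choice of residues.

\textbf{Case 3: rank one.} Consider the field $K:=\{g\in\CC(\PP^n)\mid\dd g\wedge\omega_0=0\}$. Since the $\omega_i$ are closed, it contains the nonconstant ratios $\omega_1/\omega_0$ and $\omega_2/\omega_0$. It has transcendence degree one, so $K=\CC(\varphi)$ by Lüroth's theorem. Write $\omega_0=f\,\dd\varphi$. Then $f$ is anti--invariant and $\dd f\wedge\dd\varphi=0$, so $f^2\in K$. Hence the $\omega_i$ are pullbacks of anti--invariant forms $\bar\omega_i$ on the double covering of $\PP^1_\varphi$ with function field $K(f)$.

The residue of $\omega_i$ along a prime divisor of $Y$ is zero if the divisor dominates this curve. Otherwise it is a positive multiple of the residue of $\bar\omega_i$ at the image point. So $H_i$ lies in a member $(\varphi=c_i)$ of the pencil, and $\bar\omega_i$ has nonzero residues above $c_i$. The points $c_0,c_1,c_2$ are distinct, because $\omega_i$ has no residue along $H_j^+$ for $j\neq i$. Moreover $\omega_i$ has a pole above every component of $(\varphi=c_i)$. Three distinct members of the pencil are therefore monomials in $H_0,\dots,H_t$. But distinct monomials in independent linear forms are linearly independent, a contradiction.
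\end{proof}

\subsection{Two special branch loci}

\begin{lemm}\label{lem:pencil}
If $q=k-1\geq1$, then $(B=0)$ is a union of hyperplanes of one pencil.
\end{lemm}

\begin{proof}
The product of two forms of $V_0$ descends to a holomorphic form on $\PP^n$, so it vanishes. The Albanese image of $\tilde Y$ is therefore a smooth curve $\bar C$ of genus $q$. As $\sigma$ acts by $-1$ on its one--forms, $\bar C/\sigma\cong\PP^1$. The map $C\to\bar C$ is onto on $H_1(\cdot,\ZZ)$, and both curves have genus $q\geq1$, so it is an isomorphism. Thus the induced map $\PP^n\dashrightarrow\bar C/\sigma$ has degree one on a general line, and is a pencil of hyperplanes. Birationally, $Y$ is the pullback of $\bar C$ by this pencil.
\end{proof}

\begin{lemm}\label{lem:quadric}
Assume $k=1$ and $h\geq1$. Then $B$ has rank $2$ or $3$, and in suitable coordinates $B=y^2+x_0x_1$, with $y=0$ in rank $2$. Moreover:
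\begin{enumerate}
\item[(i)] the split hyperplanes have equations $a_j^2x_0+2a_jy-x_1=0$, together with $x_0=0$ in rank $3$;
\item[(ii)] the forms $\dd\log F_j$ built from $M_j=y+a_jx_0$ are a basis of $V_1$, so that $(r,\nu_1)=(h,1)$ in rank $2$ and $(r,\nu_1)=(h-1,\min(2,h-1))$ in rank $3$;
\item[(iii)] every split quadric has an equation $M^2=B$ with $M$ linear.
\end{enumerate}
\end{lemm}

\begin{proof}
Hyperplanes and irreducible quadrics have normal homogeneous coordinate rings. So they split exactly when $B$ restricts to the square of a nonzero linear form. This gives (iii) and the rank of $B$. It also shows that the split hyperplanes belong to the pencil spanned by $B$ in rank $2$, and are tangent to the cone $(B=0)$ in rank $3$. This is (i).

Here $V_0=0$. Subtracting multiples of the $\dd\log F_j$ from a form of $V_1$ leaves zero in rank $2$. In rank $3$ it leaves a logarithmic form on $Y\cap(x_0\neq0)\cong\CC^n$, which is zero too. The value of $\nu_1$ follows from $F_j=(u_-+a_j)/(u_++a_j)$, where $u_-=-u_+$ in rank $2$.
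\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Put $l:=\dim V/V_1$ and $d':=d-2k-h$. The number $l$ is at most the number of split components of degree at least two, so $d'\geq2l$. Since $\beta=2q+r+l$, we have
\begin{multline}\label{eq:defect}
d-1-\beta-\nu=2(k-1-q)+(d'-2l)\\+(h+1-r-\nu_1)+(\nu_1+l-\nu).
\end{multline}
All four terms are nonnegative, the third by Lemma \ref{lem:hyp}. This proves (a).

\smallskip
\emph{Proof of (b).} By \eqref{eq:defect} we may assume $q=k-1$. If $\Yo$ is the complement of prime divisors $E_i$ in a smooth variety $Z$, there is an exact sequence
\[
H_2(Z,\ZZ)\xrightarrow{\ \partial\ }\bigoplus_i\ZZ E_i\longrightarrow H_1(\Yo,\ZZ)\longrightarrow H_1(Z,\ZZ)\longrightarrow0,
\]
where $\partial$ is given by intersection numbers. So $H_1(\Yo,\ZZ)$ is torsion free as soon as $\partial=0$ and $H_1(Z,\ZZ)$ is torsion free.

Take $Z:=Y\cap(w\neq0)$. If $B$ is a product of hyperplanes of a pencil, $Z$ is the product of an affine curve with $\CC^{n-1}$, and there is no torsion. Otherwise, by Lemma \ref{lem:pencil}, $B$ is a quadric of rank $b\geq3$. Then $Z$ is the affine quadric $(B=1)\subset\CC^{n+1}$, which has the homotopy type of $S^{b-1}$. If $b\geq4$ there is no torsion. If $b=3$ and $h\geq1$, replace $Z$ by $Z\cap(x_0\neq0)\cong\CC^*\times\CC^{n-1}$, in the coordinates of Lemma \ref{lem:quadric}. Again there is no torsion.

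There remains the case $b=3$, $h=0$, $\partial\neq0$. The involution $\sigma$ acts by $-1$ on $H_2(Z,\ZZ)\cong\ZZ$. So the image of $\partial$ is generated by a nonzero element $\sum c_S(S^+-S^-)$, summed over the split components. The residues of every $\omega\in V$ then satisfy $\sum c_S\,\mathrm{Res}_{S^+}\omega=0$. Hence $l$ is smaller than the number of split components, and $d'-2l\geq2$. We conclude by \eqref{eq:defect}.

\smallskip
\emph{Proof of (c).} All the terms of \eqref{eq:defect} vanish. In particular, besides $(B=0)$, the hypersurface $D$ consists of $h$ split hyperplanes and $l$ split quadrics.

Suppose $k\geq2$. Each split component is rational, so it is contracted by the map to the curve $\bar C$ of Lemma \ref{lem:pencil}, whose genus is positive. So $D$ is a union of hyperplanes of the pencil. Then $\Yo$ is the product of a curve with $\CC^{n-1}$, and $\nu\leq1$. This is excluded.

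Hence $k=1$ and $q=0$. The equality $r+\nu_1=h+1$ forces $h\geq1$. By Lemma \ref{lem:quadric}, either $B$ has rank $2$, or it has rank $3$ and $h\geq3$. In both cases $B$ involves exactly $\nu_1+1$ variables. Write the split quadrics as $z_i^2=B$, with $z_1,\dots,z_l$ linear. The forms $\dd\log F_j$ built from the $y+a_jx_0$ and the $z_i$ have independent residues, so they are a basis of $V$. They depend only on $w$, the variables of $B$ and the $z_i$. Since their rank is $\nu=\nu_1+l$, these $\nu_1+1+l$ linear forms are independent. So $D$ is the cone over a hypersurface \eqref{eq:D} of $\PP^\nu$.

Finally, $H_1(\Yo,\ZZ)$ is torsion free by (b). So $\chi=\exp\xi$ for some $\xi\in H^1(\Yo,\CC)$, and $\psi=\exp(\xi-\sigma^*\xi)$. As $q=0$, the class $\xi-\sigma^*\xi$ is that of a form $\sum\theta_j\,\dd\log F_j$. Hence $\Pj\rho$ is conjugate to the pullback of $\Pj\rho_\theta$. \qed

\section{Proof of Theorem \ref{TheoC}}

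The centraliser of an irreducible subgroup of $PGL_r(\CC)$ is finite, by Schur's lemma. This justifies the example in the statement.

\subsection{Variation of line sections}

The group $G$ is not abelian, so $d\geq3$. This settles (i) for $s=1$. Assume $s\geq2$, and let $\Lambda\cong\PP^s$ be a very general linear subspace. The restriction of $\mathrm{sh}$ to $\Lambda$ is generically finite. Consider an irreducible component of the variety of lines of $\Lambda$ transverse to $D$, with ordered intersection points. It has dimension $2s-2$, so it suffices to show that its map to $\mathcal M_{0,d}$ is generically finite.

Suppose not. Then a very general line $\ell\subset\Lambda$ moves in a nonconstant family with constant moduli, parametrised by a smooth connected curve $T$. Parametrise each line so that the first three marked points are $0,1,\infty$. This gives a morphism
\[
\mathrm{ev}:(\ell\cap U)\times T\longrightarrow\Lambda\cap U,
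\]
which is the inclusion at one point of $T$. The image of $\pi_1(T)$ in $G$ commutes with that of $\pi_1(\ell\cap U)$, which is all of $G$. It is therefore finite.

Two distinct lines share at most one point, so $\mathrm{ev}(\{x\}\times T)$ is a curve for all $x$ but at most one. For very general $x\in\ell$, the closure of this curve passes through a very general point of $\Lambda$. The image of $\pi_1(T)$ has finite index in the fundamental group of its normalisation, so this group has finite image in $G$. The curve is then contracted by $\mathrm{sh}$, a contradiction. This proves (i).

\subsection{Minimal degree in rank two}

Assume $d=2s+1\geq7$. If $\rho$ is dihedral, Lemma \ref{lem:e} and Proposition \ref{prop:key}(a) give
\[
d-1=2s\leq2\nu\leq\beta+\nu\leq d-1 .
\]
So $\nu=s$, and Proposition \ref{prop:key}(c) applies.

Otherwise $\rho$ is Zariski dense. By (i) the lines dominate $\mathcal M_{0,d}$, so their monodromy has finite index in the pure mapping class group. This monodromy fixes the conjugacy class of the restriction of $\rho$ to a line, which therefore has a finite orbit. Bronstein and Maret \cite[Theorem C]{BM}, completing work of Lam--Landesman--Litt \cite{LLL}, proved that a Zariski dense $SL_2(\CC)$--representation of a punctured sphere with finite mapping class group orbit has at most six local monodromies different from $\pm I_2$. Since $d\geq7$, the representation $\Pj\rho$ extends across some component of $D$. This changes neither $G$ nor $s$, and lowers $d$, in contradiction with (i). \qed

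\section{Algebraic Garnier solutions}\label{sec:Garnier}

\subsection{Restriction to generic lines}

For $d=2n+1$, Theorems \ref{TheoA} and \ref{TheoC} show that both types of $\nabla_\theta$ give complete algebraic isomonodromic deformations, with $n=(d-1)/2$ parameters. This number cannot be increased.

\begin{prop}
Assume that $d\geq4$ and that the lines dominate $\mathcal M_{0,d}$. Then every family of dihedral representations of $\Gamma$ has dimension at most $(d-1)/2$.
\end{prop}

\begin{proof}
We bound $\beta$ for each double covering.

Suppose $k\geq2$, and let $C'$ be $C^\circ$ with its ramification points filled in. Restrict a class $\xi\in H^1(\Yo,\CC)^-$ to $C^\circ$. It extends to $C'$, and it is fixed by the lifts of a finite index subgroup of the mapping class group. An arc joining two branch points, and avoiding the other punctures, lifts to a nonseparating loop $c\subset C'$. A power of the Dehn twist along $c$ fixes $\xi$, so $\xi(c)=0$. These loops span $H_1(C,\QQ)$. Pushing the arc across a puncture changes $c$ by the difference of the two meridians above it. So the loops span $H_1(C',\QQ)^-$, and $\beta=0$.

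Suppose $k=1$, so that $\beta=r+l\leq r+(d-2-h)/2$. This is enough if $h=0$. If $h\geq1$ we use Lemma \ref{lem:quadric}. In rank $2$ we have $h\leq1$, because four hyperplanes of a pencil cut all lines in a constant cross--ratio, and $r=h$. In rank $3$, the moduli of the $h+2$ points cut out by $B$ and the split hyperplanes depend only on a line of $\PP^2$. So $h\leq3$, and $r=h-1$. In both cases $\beta\leq(d-1)/2$.
\end{proof}

\subsection{Restriction to special lines}

Take type II with $n=N+1$, $d=2n+1$ and $a_1=1$. The lines through $[0:1:0:\dots:0]$ are given by $x_0=1$ and $M_j=\sqrt{t_j}$, with $t_1=1$. In the coordinate $x=x_1$, the connection restricts to
\[
\frac{\dd\Psi}{\dd x}=\left[\frac1{4x}\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\sum_{j=1}^{N+1}\frac{\theta_j\sqrt{t_j}}{2x(x-t_j)}\begin{pmatrix}0&x\\1&0\end{pmatrix}\right]\Psi .
\]
Its poles are $0,1,\infty,t_2,\dots,t_{N+1}$, and the $t_j$ vary freely.

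\begin{prop}
Let $\theta_1,\dots,\theta_{N+1}\notin\ZZ$. Consider the $N$--variable Garnier system, in the form of \cite[Chapter 3, \S4]{IKSY}, with exponents $1/2$ at $0$ and $\infty$ and $\theta_j$ at $t_j$. It has the algebraic solution $(\mathbf q_i,\mathbf p_i)_{1\leq i\leq N}$ given by
\[
\sum_{j=1}^{N+1}\frac{\theta_j\sqrt{t_j}}{\mathbf q_i-t_j}=0,\qquad\mathbf p_i=\frac12\sum_{j=1}^{N+1}\frac{\theta_j}{\mathbf q_i-t_j}.
\]
\end{prop}

\begin{proof}
Put $\phi:=\Phi'/\Phi=\sum_j\theta_j\sqrt{t_j}/(2\sqrt x(x-t_j))$. For general $t$ it has $N$ simple nonzero roots $\mathbf q_i$, as one sees for $1\ll t_2\ll\dots\ll t_{N+1}$. The functions $\Phi^{\pm1}$ solve $f''-(\phi'/\phi)f'-\phi^2f=0$. Put $\gamma:=\sum_j\theta_j/(2(x-t_j))$. Then the functions $\Phi^{\pm1}\prod_j(x-t_j)^{\theta_j/2}$ solve
\[
f''-\Bigl(\frac{\phi'}{\phi}+2\gamma\Bigr)f'+\Bigl(\gamma^2-\gamma'+\frac{\phi'}{\phi}\gamma-\phi^2\Bigr)f=0 .
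\]
This Fuchsian equation has exponents $(0,1/2)$ at $0$, $(0,\theta_j)$ at $t_j$, exponent difference $1/2$ at infinity, and apparent singularities at the $\mathbf q_i$. The residue of its last coefficient at $\mathbf q_i$ is $\gamma(\mathbf q_i)=\mathbf p_i$. Its monodromy does not depend on $t$, and the Garnier system expresses exactly this condition.
\end{proof}

Algebraic solutions with these exponents were found by Tsuda \cite[Section 3]{Ts}, as fixed points of a birational symmetry, and we claim no novelty for their existence. The point here is that all $N+1$ free exponents come from a single family of connections over $\PP^{N+1}$.

\section{Proof of Theorem \ref{TheoB}}

\subsection{The degree bound}

Suppose first that $\rho$ has finite image. By Hilbert's Theorem 90, there is a nonzero equivariant rational map from the associated Galois covering to $\CC^2$. Its projectivisation is nonconstant, since $\rho$ is irreducible. It descends to a map $U\dashrightarrow\PP^1/\Pj\rho(\Gamma)$ through which $\Pj\rho$ factors. So $e=1$, which is excluded.

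Suppose that $\rho$ is Zariski dense. After shrinking, $\mathrm{sh}$ is a topological fibration with smooth connected fibres and smooth base. The image under $\Pj\rho$ of the fundamental group of a fibre is a finite normal subgroup of a Zariski dense subgroup of $PSL_2(\CC)$, so it is trivial. Hence $e=s(\rho)$, and $d\geq2e+1$ by Theorem \ref{TheoC}(i).

Suppose that $\rho$ is attached to a covering $\Yo$. Lemma \ref{lem:e}, Proposition \ref{prop:key} and $\nu\leq\beta$ give
\begin{equation}\label{eq:final}
\begin{aligned}
&2e\leq\beta+e\leq\beta+\nu\leq d-1&&\text{if $H_1(\Yo,\ZZ)$ is torsion free},\\
&2e\leq\beta+\nu+2\leq d-1\ \text{ and }\ \beta+e\leq d-2&&\text{otherwise}.
\end{aligned}
\end{equation}
So $d\geq2e+1$ in all cases.

\subsection{The number of parameters}

If $\delta(\rho)=0$, then $\delta(\rho)<d-e-1$ by the degree bound. Assume $\delta(\rho)>0$. Choose an irreducible component of $\mathrm{Hom}(\Gamma,SL_2(\CC))$ through $\rho$ whose image in the character variety has dimension $\delta(\rho)$. Let $R$ be its open subset of irreducible representations. By Theorem \ref{th:CS}, every $\rho'\in R$ satisfies one of the following conditions:
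\begin{enumerate}
\item[(1)] its trace vanishes outside a given subgroup of index two, that is, $\rho'$ is attached to a given covering $\Yo$;
\item[(2)] $\Pj\rho'$ is trivial on $\ker f_*$, for a given nonconstant morphism $f$ from $U$ to an orbicurve;
\item[(3)] $\rho'$ lies in a given conjugacy class with algebraic traces.
\end{enumerate}
Each condition is closed in $R$, and there are countably many of them. For (2), this is because $\Gamma$ is finitely generated and there are countably many orbicurve groups. So one condition holds on all of $R$.

It is not (3), since $\delta(\rho)>0$. It is not (2) either. Indeed $f_*(\Gamma)$ has finite index, so $f$ lifts to the corresponding finite covering of the orbicurve, and $\Pj\rho$ would factor through that lift. So all of $R$ is attached to one covering $\Yo$, and $\delta(\rho)\leq\beta$. By \eqref{eq:final}, $\delta(\rho)\leq d-e-1$.

If equality holds, \eqref{eq:final} forces $\nu=e$ and $\beta+\nu=d-1$. Then $(D,\rho)$ is standard of dimension $e$, by Proposition \ref{prop:key}(c). Conversely, if $(D,\rho)$ is standard of dimension $e$, then $\rho$ is the pullback of some $\rho_\theta$ twisted by a sign character. So $\delta(\rho)\geq d-e-1$ by Theorem \ref{TheoA}(ii). \qed

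\subsection{Factorisation through a curve in the plane}

\begin{prop}\label{prop:cyclic}
In type I with $n=2$, an irreducible $\rho_\theta$ factors through a curve if and only if the group generated by $e^{2i\pi\theta_1},\dots,e^{2i\pi\theta_p}$ is cyclic.
\end{prop}

\begin{proof}
If the group is cyclic, then $\theta_j\equiv n_j\mu$ modulo $\ZZ$ for some integers $n_j$ and some $\mu\in\CC$. So $\psi$ is the monodromy of $F^\mu$, where $F:=\prod F_j^{n_j}$. Apply \eqref{eq:descent} to $F$.

Conversely, assume that $\rho_\theta$ factors through a map $f$ to a curve. A finite subgroup of $\CC^*$ is cyclic, so we may assume that the group is infinite. Choose a $\QQ$--linear form $\lambda:\CC\to\QQ$ with $\lambda(1)=0$, such that the $n_j:=\lambda(\theta_j)$ are integers with greatest common divisor $1$. Put $F:=\prod F_j^{n_j}$. The components of a general fibre of $f$ lift to $\Yo$, and $\psi$ is trivial on the lifts. So $F$ has zero winding numbers on them, and is constant there. Hence $\psi$ is trivial on the components of a general fibre of $F$.

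Here $Y=\PP^1\times\PP^1$ and $F_j=(u_-+a_j)/(u_++a_j)$. Let $i\neq j$ with $(n_i,n_j)\neq(0,0)$. Near the point $(u_-,u_+)=(-a_i,-a_j)$, there are coordinates $(v_1,v_2)$ whose axes are the two lines through that point, and in which $F=v_1^{n_i}v_2^{-n_j}$. General fibres of $F$ thus contain loops with winding numbers $(n_j,n_i)$. The triviality of $\psi$ on these loops gives $n_j\theta_i\equiv n_i\theta_j$ modulo $\ZZ$. Choose integers $c_j$ with $\sum c_jn_j=1$. Then $\theta_i\equiv n_i\sum_jc_j\theta_j$ for all $i$, so the group is cyclic.
\end{proof}

\begin{rema}
For $d=5$ this amends \cite[Theorem B]{Gi1}. The condition $[\lambda_0:\lambda_1]\in\PP^1_\QQ$ given there is sufficient for factorisation, but not necessary. For example, $(\sqrt2,\sqrt2+2)$ has the same monodromy as $(\sqrt2,\sqrt2)$.
\end{rema}

\backmatter

\end{document}
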